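\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ox}{\mathcal{O}_X}

\begin{document}

\begin{center}
{\large \bfseries \MakeUppercase{Spherical objects on K3 surfaces and Frobenius Lie algebras}}
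\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the spherical objects on a K3 surface in terms of rigid sheaves. As a consequence, a spherical object of any K3 category is determined up to shift by its Harder--Narasimhan factors, even after the shift of each factor has been forgotten.
\end{abstract}

\section{Introduction}

Let $X$ be a complex projective K3 surface. Spherical objects of $\D^b(X)$ play the role that simple curves play on a topological surface. A simple curve is determined by the number of times it runs along each branch of a train track: the order in which it visits the branches need not be recorded. We show that spherical objects have the same property. For $E \in \D^b(X)$ write $H(E) = \bigoplus_i H^i(E)$ for the sum of the cohomology sheaves, regarded as a sheaf \emph{without grading}.

\begin{theorem} \label{main_intro}
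The map $E \mapsto H(E)$ is a bijection from the isomorphism classes of spherical objects of $\D^b(X)$, taken up to shift, to the isomorphism classes of non-zero rigid sheaves $H$ for which the Lie algebra $\End(H)/\mathbb{C}\cdot\id$ is Frobenius.
\end{theorem}

An object $H$ is rigid if $\Ext^1(H,H) = 0$, and $E$ is spherical if $\Ext^*(E,E)$ is one-dimensional in degrees $0$ and $2$ and zero otherwise. A Lie algebra $\mathfrak g$ is Frobenius if the form $(f,g) \mapsto e([f,g])$ is non-degenerate for some $e \in \mathfrak g^*$; we allow $\mathfrak g = 0$.

We prove the theorem for every bounded t-structure on every K3 category, that is, a category with Serre functor $[2]$. For the heart of a stability condition $\sigma$ it provides coordinates on the set of spherical objects. Call $\sigma$ generic if any two $\sigma$-stable spherical objects of the same phase are isomorphic. For a stable object $S$ let $n_S(E)$ be the number of stable factors of $E$ that are shifts of $S$.

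\begin{theorem} \label{coordinates_intro}
Let $\sigma$ be a generic stability condition on a K3 category, and let $E$ and $F$ be spherical. If $n_S(E) = n_S(F)$ for all stable objects $S$, then $F$ is a shift of $E$.
\end{theorem}

The use of the numbers $n_S$ as coordinates is due to Bapat, Deopurkar and Licata. They studied the 2-Calabi--Yau categories of the quivers $A_2$ and $\widehat A_1$ in \cite{BDL}, and that of $A_n$ in \cite{sphere}, where spherical objects are arcs in a punctured disc. As far as we know, whether these numbers separate spherical objects was open in the absence of such a model, in particular for K3 surfaces and for the quivers of type $E$.

The graded counterparts of both uniqueness statements are known. Ishii and Uehara \cite{IU} showed that a complex on a surface is determined by its cohomology sheaves together with certain classes in $\Ext^2$, and that $H(E)$ is rigid if $E$ is spherical. Savelyeva \cite[Prop.~2.1]{Sav} showed that a rigid object is determined by the two terms of a suitable triangle, because the connecting morphisms with a given rigid cone form a Zariski open set. We apply such an openness argument to classes in $\Ext^2(H,H)$ that need not be homogeneous for any grading. Complexes with different gradings then become points of a single vector space and can be compared. The main step is the following.

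\begin{proposition} \label{technical_intro}
Let $E \in \D^b(X)$ be spherical and put $H = H(E)$. Then $\Aut(H)$ has an open orbit in the trace-free part of $\Ext^2(H,H)$. Each point of this orbit has degree $-1$ for a grading of $H$, which is unique up to translation.
\end{proposition}

This grading is a group version of the principal element of a Frobenius Lie algebra, studied by Ooms \cite{Ooms} and by Gerstenhaber and Giaquinto \cite{GG}.

Let $N_\sigma(R)$ be the number of spherical objects of $\sigma$-mass at most $R$, up to shift. Counting the possible graded filtrations gives only an exponential bound for it. Theorem \ref{coordinates_intro} gives the following.

\begin{corollary} \label{counting_intro}
\begin{enumerate}
\item[\rm (i)] For the 2-Calabi--Yau category of an ADE quiver with $\nu$ positive roots, $N_\sigma(R) = O(R^{\nu})$.
\item[\rm (ii)] For a K3 surface of Picard rank $\rho$ and a numerical stability condition with the support property, $\log N_\sigma(R) = O(R^{1 - 1/(\rho+2)})$.
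\end{enumerate}
\end{corollary}

Part (i) is an analogue of the polynomial growth of the number of simple closed geodesics (see \cite{Mir}). We do not claim that the exponents are optimal. The method also classifies the exceptional objects on an arbitrary smooth projective surface in terms of rigid sheaves, see Section \ref{exceptional_section}.\\[-5pt]

Throughout, $k$ is an algebraically closed field of any characteristic, and $\Dc$ is a $k$-linear triangulated category with a dg enhancement. We write $\Ext^n(A,B) = \Hom(A,B[n])$, assume that $\bigoplus_n \Ext^n(A,B)$ is always finite-dimensional, and omit shifts when composing such classes. In a K3 category Serre duality is given by traces $\tr \colon \Ext^2(A,A) \to k$. For $f \in \Hom(A,B)$ and $e \in \Ext^2(B,A)$ one has $\tr(ef) = \tr(fe)$, and this pairing is perfect. Stability conditions are those of \cite{Bri} and are assumed locally finite.

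\section{Complexes in dimension two} \label{complexes_section}

In this section and the next, $\Ac \subset \Dc$ is the heart of a bounded t-structure such that
\begin{equation} \label{dimension_two}
\Ext^n(A,B) = 0 \quad \text{for all } A, B \in \Ac \text{ and } n \geqslant 3.
\end{equation}
This holds for coherent sheaves on a smooth projective surface. By Serre duality it also holds for every heart in a K3 category. We recall the description of objects from \cite[Sect.~3]{IU}, with proofs adapted to an arbitrary heart.

A \emph{graded pair} is an object $H \in \Ac$ with a finite decomposition $H = \bigoplus_{i \in \Z} H^i$, together with a class $e \in \Ext^2(H,H)$ of degree $-1$. Thus $e = \sum e_i$ with $e_i \in \Ext^2(H^i, H^{i-1})$. Every $E \in \Dc$ defines a graded pair $(H(E), e_E)$, where $e_i$ is the last morphism in the triangle
$$H^{i-1}(E)[1-i] \longrightarrow \tau_{\geqslant i-1}\tau_{\leqslant i} E \longrightarrow H^i(E)[-i] \longrightarrow H^{i-1}(E)[2-i].$$

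\begin{lemma} \label{pairs}
\begin{enumerate}
\item[\rm (i)] Every graded pair is isomorphic to the pair of an object of $\Dc$.
\item[\rm (ii)] A morphism $f \colon H(E) \to H(F)$ of degree zero is induced by a morphism $E \to F$ if and only if $f e_E = e_F f$.
\end{enumerate}
In particular, objects with isomorphic graded pairs are isomorphic.
\end{lemma}

\begin{proof}
Let $A \in \Ac$ and let $G$ have cohomology in degrees $\leqslant n-1$. By \eqref{dimension_two} we have $\Hom(A[-n], (\tau_{\leqslant n-2}G)[j]) = 0$ for $j = 1, 2$. Hence the natural map
\begin{equation} \label{top_bijection}
\Hom(A[-n], G[1]) \longrightarrow \Ext^2(A, H^{n-1}(G))
\end{equation}
is bijective. If $E$ has cohomology in degrees $\leqslant n$, there is a triangle
\begin{equation} \label{top_triangle}
\tau_{\leqslant n-1}E \longrightarrow E \longrightarrow H^n(E)[-n] \xrightarrow{\ \delta_E\ } (\tau_{\leqslant n-1}E)[1],
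\end{equation}
and \eqref{top_bijection} sends $\delta_E$ to $e_n$. We prove both claims by induction on the length of an interval containing all degrees that occur. Let $n$ be its right end.

For (i), choose $G$ realising the part of the pair in degrees $\leqslant n-1$. Lift $e_n$ to a morphism $\delta \colon H^n[-n] \to G[1]$ by \eqref{top_bijection}. The cone of $\delta$, shifted by $-1$, realises the whole pair.

The condition in (ii) is necessary because truncation triangles are functorial. Suppose it holds. By induction some $g \colon \tau_{\leqslant n-1}E \to \tau_{\leqslant n-1}F$ induces the components $f_i$ with $i < n$. The morphisms $g\delta_E$ and $\delta_F f_n$ have the same image under \eqref{top_bijection}, so they are equal. Therefore $g$ and $f_n$ extend to a morphism between the triangles \eqref{top_triangle} of $E$ and $F$, and its middle term induces $f$.

The last claim follows since a morphism inducing isomorphisms on cohomology is an isomorphism.
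\end{proof}

Shifting $E$ translates the grading of $H(E)$ and may change the signs of the classes $e_i$. Any such change of signs is undone by an automorphism acting by $\pm 1$ on each $H^i$. Thus the graded pair of a shift of $E$ is isomorphic to that of $E$ with translated grading.

For an arbitrary class $e \in \Ext^2(H,H)$, homogeneous or not, define
$$\ad_e \colon \End(H) \longrightarrow \Ext^2(H,H), \qquad f \longmapsto fe - ef.$$

\begin{lemma} \label{total_dimension}
If $(H,e)$ is the graded pair of $E$, then
$$\sum_n \dim \Ext^n(E,E) = \dim \ker \ad_e + \dim \Ext^1(H,H) + \dim \coker \ad_e.$$
\end{lemma}

\begin{proof}
The truncations of $E$ give the usual spectral sequence
$$E_2^{p,q} = \bigoplus_i \Ext^p(H^i, H^{i+q}) \ \Longrightarrow\ \Ext^{p+q}(E,E),$$
whose edge map $\Ext^q(E,E) \to E_2^{0,q}$ is the action on cohomology. Only the columns $p = 0,1,2$ can be non-zero. Hence the only differential is
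$$d_2 \colon \End(H) = \bigoplus_q E_2^{0,q} \longrightarrow \bigoplus_q E_2^{2,q-1} = \Ext^2(H,H),$$
and the formula holds with $d_2$ in place of $\ad_e$.

The kernel of $d_2$ in degree $q$ is the image of the edge map. By Lemma \ref{pairs}(ii), applied to $E$ and $E[q]$, this image has the same dimension as the degree $q$ part of $\ker \ad_e$. Since $e$ is homogeneous, $\ker \ad_e$ is the sum of these parts. So $d_2$ and $\ad_e$ have kernels of the same dimension, and therefore also cokernels of the same dimension.
\end{proof}

\section{Open orbits and gradings}

We now start from a non-zero object $H \in \Ac$ that carries no grading. The group $\Aut(H)$ is open in the vector space $\End(H)$, so it is a smooth affine algebraic group. It acts on $\Ext^2(H,H)$ by conjugation. Fix an invariant linear subspace $V \subset \Ext^2(H,H)$.

\begin{definition}
A class $e \in V$ is regular if $\ker \ad_e = k \cdot \id$ and $\im \ad_e = V$.
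\end{definition}

\begin{proposition} \label{orbit}
\begin{enumerate}
\item[\rm (i)] If $V$ contains regular classes, they form a single orbit of $\Aut(H)$, which is open in $V$.
\item[\rm (ii)] For every regular class $e$ there is a grading of $H$ in which $e$ has degree $-1$. Any two such gradings differ by a translation.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e$ be regular. The differential at the identity of the orbit map
$$\omega \colon \Aut(H) \longrightarrow V, \qquad g \longmapsto geg^{-1},$$
is $\ad_e$, which is surjective. By equivariance $\omega$ is smooth everywhere, so its image is open. This image consists of regular classes. Since $V$ is irreducible, it contains at most one open orbit. This proves (i).

For (ii) consider the group scheme
$$\Gamma = \{(g,t) \in \Aut(H) \times \Gm \ : \ geg^{-1} = t^{-1}e\}.$$
The projection $\Gamma \to \Gm$ is a base change of $\omega$, hence smooth. It is surjective by (i), because $t^{-1}e$ is regular for all $t \in k^\times$. Its kernel is smooth and consists of the units of $\ker \ad_e$, so it is the group of scalars. Thus there is an exact sequence
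$$1 \longrightarrow \Gm \longrightarrow \Gamma \longrightarrow \Gm \longrightarrow 1.$$
It follows that $\Gamma$ is a torus. The dual sequence of character groups splits, and therefore so does this one. A splitting is a homomorphism $\lambda \colon \Gm \to \Aut(H)$ with
\begin{equation} \label{weight}
\lambda(t)\, e\, \lambda(t)^{-1} = t^{-1}e.
\end{equation}
Write $\lambda(t) = \sum_i t^i p_i$ with $p_i \in \End(H)$. The identities $\lambda(st) = \lambda(s)\lambda(t)$ and $\lambda(1) = \id$ say that the $p_i$ are orthogonal idempotents with sum $\id$. Put $H^i = \im p_i$. Then \eqref{weight} says that $p_j e p_i = 0$ unless $j = i-1$, so $e$ has degree $-1$.

Conversely, any grading in which $e$ has degree $-1$ defines a homomorphism $\lambda'$ satisfying \eqref{weight}. The element $\lambda(t)^{-1}\lambda'(t)$ commutes with $e$, so it is a scalar. This scalar is a character of $\Gm$. Hence $\lambda'(t) = t^n \lambda(t)$ for some $n \in \Z$, and the gradings differ by translation by $n$.
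\end{proof}

\begin{corollary} \label{reconstruction}
Suppose that $V$ contains a regular class. Then there is an object $E \in \Dc$ with an isomorphism $H(E) \cong H$ taking $e_E$ to a regular class of $V$. It is unique up to isomorphism and shift.
\end{corollary}

\begin{proof}
Existence follows from Proposition \ref{orbit}(ii) and Lemma \ref{pairs}(i). Let $E$ and $F$ be two such objects. By Proposition \ref{orbit}(i) we can choose the identifications $H(E) \cong H \cong H(F)$ so that $e_E = e_F$. By Proposition \ref{orbit}(ii) the two resulting gradings of $H$ differ by a translation. Hence $F$ and a shift of $E$ have isomorphic graded pairs, and Lemma \ref{pairs} applies.
\end{proof}

\section{Classifying spherical objects}

Let $\Dc$ be a K3 category and $\Ac$ the heart of any bounded t-structure on it. For a non-zero $H \in \Ac$ put
$$\mathfrak g_H = \End(H)/k\cdot\id, \qquad V_H = \ker\bigl(\tr \colon \Ext^2(H,H) \to k\bigr).$$
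The subspace $V_H$ is invariant under $\Aut(H)$, and Serre duality identifies it with $\mathfrak g_H^*$. In this section regularity refers to $V = V_H$.

\begin{lemma} \label{frobenius}
For $e \in V_H$ the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $e$ is regular;
\item[\rm (ii)] $\ker \ad_e = k \cdot \id$;
\item[\rm (iii)] the form $(f,g) \mapsto \tr(e[f,g])$ on $\mathfrak g_H$ is non-degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\ad_e$ lies in $V_H$ because $\tr(fe) = \tr(ef)$. As $\dim V_H = \dim \End(H) - 1$, conditions (i) and (ii) are equivalent. Next, $\tr(e[f,g]) = -\tr(\ad_e(f)\,g)$. The trace pairing is perfect, so the kernel of the form is $\ker \ad_e / k\cdot\id$. Thus (ii) is equivalent to (iii).
\end{proof}

\begin{lemma} \label{spherical_criterion}
A non-zero object $E$ with graded pair $(H,e)$ is spherical if and only if $H$ is rigid and $e$ is a regular class of $V_H$.
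\end{lemma}

\begin{proof}
Let $p_i$ be the projector onto $H^i$. Then
$$\tr(e) = \sum_i \tr(p_{i-1}ep_i) = \sum_i \tr(ep_ip_{i-1}) = 0,$$
so $e \in V_H$. The source and the target of $\ad_e$ have equal dimension, and Lemma \ref{total_dimension} becomes
$$\sum_n \dim \Ext^n(E,E) = 2\dim \ker \ad_e + \dim \Ext^1(H,H).$$
Both $\Hom(E,E)$ and its dual $\Ext^2(E,E)$ are non-zero. Hence $E$ is spherical exactly when this sum equals $2$, that is, when $H$ is rigid and $\ker \ad_e = k \cdot \id$. It remains to use Lemma \ref{frobenius}.
\end{proof}

Lemma \ref{spherical_criterion} and Proposition \ref{orbit} prove Proposition \ref{technical_intro}. Theorem \ref{main_intro} is the case $\Ac = \mathrm{Coh}(X)$ of the next statement.

\begin{theorem} \label{main}
The map $E \mapsto H(E)$ is a bijection from the isomorphism classes of spherical objects of $\Dc$, taken up to shift, to the isomorphism classes of non-zero rigid objects $H \in \Ac$ for which $\mathfrak g_H$ is Frobenius.
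\end{theorem}

\begin{proof}
By Lemma \ref{frobenius}, the algebra $\mathfrak g_H$ is Frobenius if and only if $V_H$ contains a regular class. So the map is well defined by Lemma \ref{spherical_criterion}. By the same lemma, the fibre over $H$ consists of the objects described in Corollary \ref{reconstruction}. That corollary shows that the fibre has exactly one element.
\end{proof}

For example, let $L$ be an ample line bundle on $X$, let $h = \dim H^0(X,L)$, and let $T$ be the spherical twist in $\Ox$. There is a triangle $\Ox^{\oplus h}[1] \to T^{-1}L \to L$, and $T^{-1}\Ox = \Ox[1]$. So for $n \geqslant 1$ the spherical object $T^{-n}L$ has cohomology $L$ in degree $0$ and $\Ox^{\oplus h}$ in each of the degrees $-1, \ldots, -n$. By the theorem, this is the only way, up to translation, of distributing the summands of $L \oplus \Ox^{\oplus nh}$ over the degrees of a spherical complex.

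\section{Harder--Narasimhan coordinates}

Let $\sigma = (Z, \Pc)$ be a stability condition on a K3 category $\Dc$, and take $\Ac = \Pc((0,1])$. For $E \in \Dc$ let $E_\varphi \in \Pc(\varphi)$ be its Harder--Narasimhan factor of phase $\varphi$, or zero if there is none. For $0 < \varphi \leqslant 1$ define the \emph{ungraded factor}
$$A_\varphi(E) = \bigoplus_{n \in \Z} E_{\varphi+n}[-n] \ \in \Pc(\varphi).$$
We prove the following statement, which needs no genericity, and deduce Theorem \ref{coordinates_intro} from it.

\begin{theorem} \label{ungraded_factors}
Let $E$ and $F$ be spherical. If $A_\varphi(E) \cong A_\varphi(F)$ for all $\varphi \in (0,1]$, then $F$ is a shift of $E$.
\end{theorem}

We use two results of Huybrechts, Macr\`i and Stellari, which extend an argument of Mukai; see \cite[Lem.~2.7 and Prop.~2.9]{HMS}.

\begin{lemma} \label{mukai}
\begin{enumerate}
\item[\rm (i)] Let $0 \to K \to H \to Q \to 0$ be exact in $\Ac$, with $\Hom(K,Q) = 0$. If $H$ is rigid, then so are $K$ and $Q$.
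\item[\rm (ii)] The stable factors of a rigid object are spherical.
\end{enumerate}
\end{lemma}

The inductive step of the next lemma is essentially \cite[Prop.~2.1]{Sav}. We include a short proof.

\begin{lemma} \label{rigid_unique}
Two rigid objects of $\Ac$ with isomorphic Harder--Narasimhan factors are isomorphic.
\end{lemma}

\begin{proof}
We use induction on the number of factors; for a single factor there is nothing to prove. Let $H$ and $H'$ be the two objects and let $Q$ be their common factor of lowest phase. Consider the sequence
$$0 \longrightarrow K \xrightarrow{\ \iota\ } H \xrightarrow{\ \pi\ } Q \longrightarrow 0$$
and its analogue for $H'$, with kernel $K'$. Comparing phases gives $\Hom(K,Q) = \Hom(K',Q) = 0$. So $K$ and $K'$ are rigid by Lemma \ref{mukai}(i), and we may identify them by induction. Then $H$ and $H'$ are given by classes $\xi, \xi' \in \Ext^1(Q,K)$.

Let $\eta \in \Ext^1(Q,K)$. The class $\iota\eta\pi \in \Ext^1(H,H)$ vanishes, so $\iota\eta = a'\xi$ for some $a' \colon K \to H$. As $\Hom(K,Q) = 0$, we have $a' = \iota a$ with $a \in \End(K)$. Then $\iota(\eta - a\xi) = 0$, so $\eta - a\xi = \xi b$ for some $b \in \End(Q)$. This shows that the orbit map of $\Aut(K) \times \Aut(Q)$ through $\xi$ has surjective differential. Hence the orbit of $\xi$ is open in $\Ext^1(Q,K)$. The same holds for $\xi'$, so the two orbits coincide and $H \cong H'$.
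\end{proof}

\begin{proof}[Proof of Theorem \ref{ungraded_factors}]
The factor of phase $\varphi$ of $H^{-n}(E)$ is $E_{\varphi+n}[-n]$. Harder--Narasimhan filtrations are compatible with direct sums, so $A_\varphi(E)$ is the factor of phase $\varphi$ of $H(E)$. The objects $H(E)$ and $H(F)$ are rigid by Lemma \ref{spherical_criterion}, hence isomorphic by Lemma \ref{rigid_unique}. Theorem \ref{main} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coordinates_intro}]
Suppose that $A_\varphi(E) \ne 0$. Its stable factors are spherical by Lemma \ref{mukai}(ii). As $\sigma$ is generic, they are all isomorphic to one object $S$. Since $\Ext^1(S,S) = 0$, we get $A_\varphi(E) \cong S^{\oplus n_S(E)}$. The same applies to $F$, and the claim follows from Theorem \ref{ungraded_factors}.
\end{proof}

Theorem \ref{coordinates_intro} does not extend to rigid objects: for a stable spherical $S$, the objects $S \oplus S$ and $S \oplus S[2]$ are both rigid. It also fails without genericity. If $S_1$ and $S_2$ are non-isomorphic stable spherical objects of the same phase with $\Ext^1(S_1,S_2) = k$, then the non-split extensions in the two orders are spherical and are not shifts of each other.

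\section{Counting spherical objects}

In this section we prove Corollary \ref{counting_intro}. The mass of an object is $m_\sigma(E) = \sum_\varphi |Z(E_\varphi)|$.

Let $\Lambda$ be the root lattice in case (i), and the numerical Grothendieck group of $X$, which has rank $\rho+2$, in case (ii). The Euler form $\chi$ is defined on $\Lambda$, and the class $\delta$ of a spherical object satisfies $\chi(\delta,\delta) = 2$. In both cases every small deformation of $Z$ in $\Hom(\Lambda, \mathbb C)$ lifts to a deformation of $\sigma$, which changes all masses by at most a fixed factor (see \cite{Bri}, and \cite{Kleinian} for the ADE case).

\begin{lemma} \label{generic}
Two stable spherical objects with the same class and the same phase are isomorphic. Every neighbourhood of $\sigma$ contains a generic stability condition.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be as in the first claim. The groups $\Ext^n(S,S')$ vanish for $n \notin \{0,1,2\}$, and $\chi(S,S') = 2$. So there is a non-zero morphism $S \to S'$ or $S' \to S$. By stability it is an isomorphism.

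Outside countably many real hypersurfaces, a central charge sends any two non-proportional elements of $\Lambda$ to $\mathbb R$-linearly independent numbers. For such a charge, stable spherical objects of equal phase have positively proportional classes. These classes are equal because both have square $2$, and the first claim applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{counting_intro}]
By Lemma \ref{generic} we may assume that $\sigma$ is generic. Let $\mathcal S$ be the set of isomorphism classes of stable spherical objects with phase in $(0,1]$, and write $m_S = |Z(S)|$. By the same lemma $\mathcal S$ embeds into $\Lambda$. A spherical object $E$ has mass $\sum_{S \in \mathcal S} n_S(E)m_S$. Theorem \ref{coordinates_intro} therefore gives
\begin{equation} \label{partitions}
N_\sigma(R) \leqslant \#\Bigl\{(n_S) \in \Z_{\geqslant 0}^{\oplus \mathcal S} \ : \ \sum_S n_S m_S \leqslant R\Bigr\}.
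\end{equation}

In case (i) the classes of the objects of $\mathcal S$ are roots, and at most one of $\delta$ and $-\delta$ occurs. So $\mathcal S$ has at most $\nu$ elements, and the right-hand side of \eqref{partitions} is $O(R^\nu)$.

In case (ii) the support property bounds the norm of the class of $S$ by a constant multiple of $m_S$. In particular the numbers $m_S$ are bounded away from zero. The quadric $\chi(\delta,\delta) = 2$ contains $O(r^{\rho+1})$ lattice points of norm at most $r$. Put $a = \rho+1$. Then the number $c(r)$ of $S \in \mathcal S$ with $m_S \leqslant r$ satisfies $c(r) \leqslant C_1 r^a$ for all $r > 0$. Consequently, for $s > 0$,
$$\sum_S \exp(-sm_S) = s\int_0^\infty c(r)\exp(-sr)\,dr \leqslant C_2 s^{-a}.$$
For any $t > 0$ the right-hand side of \eqref{partitions} is at most $\exp(tR)\prod_S (1 - \exp(-tm_S))^{-1}$. Taking logarithms, we obtain
$$\log N_\sigma(R) \leqslant tR + \sum_{j \geqslant 1} \frac1j \sum_S \exp(-jtm_S) \leqslant tR + C_3 t^{-a}.$$
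The choice $t = R^{-1/(a+1)}$ gives the stated bound.
\end{proof}

\section{Note on exceptional objects} \label{exceptional_section}

Corollary \ref{reconstruction} uses only the vanishing \eqref{dimension_two}, so it applies to every surface. Recall that $E$ is exceptional if $\bigoplus_n \Ext^n(E,E) = k$. On a del Pezzo surface such objects are shifts of sheaves, by a theorem of Kuleshov and Orlov \cite{KO}. This already fails on the Hirzebruch surface of degree $2$, studied by Okawa and Uehara \cite{OU}. In general one has the following.

\begin{theorem}
Let $Y$ be a smooth projective surface over $k$. The map $E \mapsto H(E)$ is a bijection from the isomorphism classes of exceptional objects of $\D^b(Y)$, taken up to shift, to the isomorphism classes of non-zero rigid sheaves $H$ for which
$$\ad_e \colon \End(H)/k\cdot\id \longrightarrow \Ext^2(H,H)$$
is an isomorphism for some $e \in \Ext^2(H,H)$.
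\end{theorem}

\begin{proof}
Take $V = \Ext^2(H,H)$. The condition on $e$ says precisely that $e$ is regular. By Lemma \ref{total_dimension}, a non-zero object with graded pair $(H,e)$ is exceptional if and only if $H$ is rigid and $e$ is regular. Hence the map is well defined, and each of its fibres has exactly one element by Corollary \ref{reconstruction}.
\end{proof}

\end{document}
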